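\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}

\title[Brittle yielding and permanent shear bands]{Brittle yielding and permanent shear bands through discrete plastic increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quasistatic shear of a disordered solid in which plastic strain is produced by localized events, the most overstressed zone being activated first. For the two-dimensional elastoplastic model with quadrupolar Eshelby interaction and arbitrary bounded disorder, we prove that a sufficiently well annealed sample is brittle. All events, at all strains, lie on a single line. The stress falls in one cascade by an amount that persists in the infinite-volume limit, and a weak flaw lowers the strength according to Griffith's law. The proof rests on a maximum principle for the sign-changing Eshelby kernel that holds on the states reached by the dynamics.

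For weak disorder we locate the transition from ductile to brittle yielding exactly, both in this model and in three-dimensional continuum elasticity with thin zones. In this regime, arbitrarily weak frozen disorder produces a macroscopic slip surface without any softening.
\end{abstract}

\maketitle

\section{Introduction}

A well annealed glass under slow shear is almost elastic up to a critical strain, and then fails abruptly. The stress drops by a finite amount, and the deformation concentrates in one very thin band. A poorly annealed glass flows without such a drop. The standard mesoscopic description of these phenomena is given by elastoplastic, or shear-transformation-zone, models \cite{BVR,HS,NFMB}. A zone slips when its stress reaches a threshold, and elasticity redistributes the stress to the other zones.

Simulations of these models show both kinds of yielding. To our knowledge, however, the stress drop has been derived only in mean-field approximations, which have no geometry and hence no shear band. The obstacle is the Eshelby interaction, which behaves like $\cos(4\vartheta)/|x|^2$ in the plane. It is not summable, and since it changes sign the evolution has no comparison principle.

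Olbermann and Sch\"onberger \cite{OS} recently formulated such models as rate-independent systems with constrained increments, and proved that successive events align in anti-plane shear without disorder. They ask which evolutions the constraint selects, whether it can generate lower-dimensional structures, and whether the bands have an intrinsic thickness. In their bands each zone slips once, so the slip vanishes with the size of the zones. A macroscopic displacement jump requires each zone of the band to be activated a number of times proportional to the size of the body. This is the regime we study.

\subsection*{Contributions of the paper}
Our main result, Theorem~\ref{th:main}, concerns plane strain on a periodic lattice of side $L$. The thresholds vary arbitrarily in a window of width $\omega$, and the increments vary arbitrarily in $(0,\omega]$. Annealing is described by raising the first threshold of each zone by $\Delta$. If $\Delta/\omega$ exceeds a universal constant, we describe the entire evolution:
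\begin{itemize}
\item a single band forms, crosses the body, and remains one zone thick forever;
\item one cascade lowers the stress by $\Delta$, up to an error of order $\omega+\Delta L^{-1/2}$;
\item if the sample contains a weak flaw of length $a$, the drop is of order $\Delta/\sqrt a$, up to the same error.
\end{itemize}
The theorem holds for every realization of the disorder.

Theorem~\ref{th:weak} treats disorder and annealing that are small compared with the increment, in the same model and in three-dimensional continuum elasticity with thin zones. The limiting stress drop is exactly $\max\{\Delta,0\}$, so every overshoot, however small, is discontinuous. For $\Delta=0$ there is no softening, and we are in the framework of \cite{OS}. There, frozen disorder selects a single slip surface among the many solutions of perfect plasticity. In the three-dimensional model, disorder that is renewed after each event selects the homogeneous solution instead.

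The main step is to bound the stress off the band by the stress on its line. The kernels that transfer one to the other have negative parts, and we have no a priori upper bound for the stress on the line. We show that the activation rule forces a one-sided oscillation estimate at all scales, and that this estimate absorbs the negative parts (Proposition~\ref{pr:max}).

\subsection*{Relation to literature}
The model of Theorem~\ref{th:main} is that of Vandembroucq and Roux \cite{VR}, with a finite-difference version of the Eshelby kernel. They observed numerically that bands broaden more and more slowly as $\Delta$ increases. The transition from ductile to brittle yielding was studied by simulation and in mean field by Ozawa et al.\ \cite{OBBRT} and by Popovi\'c, de Geus and Wyart \cite{PGW}. The latter also predicted the law $a^{-1/2}$ by analogy with fracture, and tested it numerically. An energetic argument for the alignment of Eshelby inclusions is given in \cite{DHP}, and the role of stress-free slip lines is emphasized in \cite{TPRV}. Whether a smooth overshoot can survive in infinite volume is debated \cite{BCF,RBOTZ,BBMZ}. We exclude it in the regime of Theorem~\ref{th:weak}, but do not treat unbounded disorder or intermediate annealing.

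From \cite{OS} we take the strategy of showing inductively that a band can only grow at its tips. The decomposition in Lemma~\ref{le:transfer} is modeled on the positivity of the shear stress in Flamant's solution for a half-plane. The one-sided estimate is a version of the bounded lower oscillation of Coifman and Rochberg \cite{CR}.

\subsection*{Outline}
Section~\ref{sec:setup} introduces the model. Section~\ref{sec:line} studies the stress generated by slip on a line and proves the maximum principle. Section~\ref{sec:band} contains the main theorem, and Section~\ref{sec:weak} treats weak disorder. Appendix~\ref{sec:values} lists the few numerical values that we use, all of which can be checked by hand.

\subsection*{Notation}
We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $t_\pm=\max\{\pm t,0\}$. The indicator of $S$ is $\one_S$, the unit mass at the origin is $\delta_0$, and $\nabla^2f(x)=f(x+1)-2f(x)+f(x-1)$. For $f$ on $\Z$ or $\Z+\frac12$ we set $\hat f(k)=\sum_xf(x)e^{-ikx}$ for $|k|\le\pi$. A probability kernel is a non-negative function with sum one. The constants $c,C>0$ may change from line to line. Up to the end of Section~\ref{sec:band} they are universal.

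\section{Set-up with discrete increments in plane strain}\label{sec:setup}

The zones are the sites of the square lattice $\Lambda=\Z^2\cup(\Z+\frac12)^2$, and the body is the torus $\Lambda_L=\Lambda/L\Z^2$, with $N=2L^2$ sites. \emph{Row} $n$ consists of the sites $(x,n/2)$ with $x\in\Z+n/2$. \emph{Columns} are obtained by exchanging the coordinates. A \emph{line} is a row or a column, and an \emph{arc} is a set of consecutive sites of a line, possibly all $L$ of them. The sites of the line adjacent to an arc are its \emph{tips}.

The plastic strain at $X$ is $p(X)\,e_1\odot e_2$. In an incompressible medium of shear modulus one, the resulting shear stress is obtained from $p$ by the multiplier
\[
-\frac{4k_1^2k_2^2}{|k|^4}=-\Big(\frac{k_+^2-k_-^2}{k_+^2+k_-^2}\Big)^2,\qquad k_\pm=\frac{k_1\pm k_2}2 .
\]
As is customary (see, e.g., \cite{FJ}), we use finite differences along the axes of the lattice. This replaces $k_\pm^2$ by $2-2\cos k_\pm$ and gives
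\begin{equation}\label{eq:symbol}
\widehat K(k)=-\Big(\frac{\sin(k_1/2)\sin(k_2/2)}{1-\cos(k_1/2)\cos(k_2/2)}\Big)^2\in[-1,0],\qquad \widehat K(0)=0 .
\end{equation}
Let $K(X)$ be the average of $\widehat K(k)e^{ik\cdot X}$ over $(-\pi,\pi]\times(-2\pi,2\pi]$, and let $K^L(X)$ be its average over the points of $\frac{2\pi}L\Z^2$ in this rectangle. Both kernels have the symmetries of the square, and $K^L$ sums to zero on every line. A Poisson ratio $\nu<\frac12$ would multiply them by $1/(2-2\nu)$, which only affects constants.

Let $\bar p$ be the mean of $p$ over the body. At applied strain $\gamma$ the stress is $\Sigma+r$, where
\[
\Sigma=\gamma-\bar p\qquad\text{and}\qquad r=K^L*p
\]
are the mean stress and the internal stress. Each site $X$ has thresholds $\theta_X(j)\ge0$ and increments $d_X(j)>0$ for $j\ge0$, with $\sum_jd_X(j)=\infty$. Its \emph{current} threshold and increment are those whose index $j$ is the number of its previous activations.

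\begin{definition}[Evolution]\label{def:evol}
Let $p^0=0$. Given $p^i$, with internal stress $r^i$ and current thresholds $\theta^i$, choose any maximizer $X_i$ of $r^i-\theta^i$. Then $p^{i+1}$ is obtained by adding the current increment at $X_i$. The critical stress of $p^i$ is
\[
\Sigma^c_i=\min(\theta^i-r^i).
\]
The state at strain $\gamma\ge0$ is $p^{i(\gamma)}$, where $i(\gamma)$ is the least $i$ with $\gamma-\bar p^{\,i}<\Sigma_i^c$. Its mean stress is denoted by $\Sigma(\gamma)$.
\end{definition}

Thus the strain is raised until some site reaches its threshold. It is then held fixed, and the most overstressed site is activated repeatedly until all sites are stable.

\begin{remark}
Suppose that all increments equal $\gamma_0$. The elastic energy is $\frac N2(\gamma-\bar p)^2-\frac12\langle p,K^L*p\rangle$. An activation at $X$, with dissipation $\gamma_0\sigma_c(X)$, changes energy plus dissipation by $-\gamma_0(\Sigma+r(X)-\theta_X)$, where $\theta_X=\sigma_c(X)+\frac{\gamma_0}2(N^{-1}-K^L(0))$. Definition~\ref{def:evol} is then the constrained incremental minimization of \cite[Section 2]{OS}, with a yield stress that may depend on the site and its history. For variable increments it is the extremal dynamics of \cite{BVR,VR}.
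\end{remark}

\section{Stress generated by slip on a line}\label{sec:line}

\subsection{The kernels of the rows}
Set $K_n(x)=K(x,n/2)$, $\kappa=K_0$ and $\kappa_j=\kappa(j)$. For $|k|<\pi$ define $\zeta$ and $v\ge0$ by
\[
\zeta=|\sin(k/2)|=\tanh v .
\]
Then $\cos(k/2)=\sech v$, $|\mathrm dk|=2\sech v\dd v$ and $\zeta\le|k|/2\le v$. For $n\ge0$, let $P_n$ be the kernel on $\Z+n/2$ with $\hat P_n=e^{-nv}$.

The $n$-th Fourier coefficient of $\varphi\mapsto(1-\sech v\cos\varphi)^{-1}$ is $e^{-|n|v}/\zeta$. An integration by parts therefore gives, for $n\ge0$,
\[
\hat K_n(k)=-\frac1{2\pi}\int_{-\pi}^\pi\frac{\zeta^2\sin^2\varphi\cos n\varphi}{(1-\sech v\cos\varphi)^2}\dd\varphi
=-\frac{\sinh v}2\Big((n+1)e^{-(n+1)v}-(n-1)e^{-|n-1|v}\Big).
\]
It follows that $\hat\kappa=-\zeta/(1+\zeta)$, that $\kappa=\frac12(P_2-\delta_0)$, and that
\begin{equation}\label{eq:T}
K_{\pm n}=T_n*\kappa,\qquad T_n=\tfrac12\big((n+1)P_n-(n-1)P_{n-2}\big)\qquad(n\ge1).
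\end{equation}
In particular $T_1=P_1$ and $T_2=\delta_0+3\kappa$.

\begin{lemma}\label{le:kappa}
\begin{itemize}
\item[(a)] The sequence $(\kappa_j)_{j\ge1}$ is positive, strictly decreasing and convex, and $\kappa_1\le j^2\kappa_j\le1/(2\pi)$.
\item[(b)] For $0<\lambda\le1$, the kernel $R_\lambda$ with $\hat R_\lambda=\lambda/(\lambda+\zeta)$ is a probability kernel. Moreover, $Q_\lambda=(R_\lambda-\delta_0)*\kappa$ satisfies $Q_\lambda(0)\le1$ and $Q_\lambda(j)<0$ for $j\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be a real rational function that is bounded in the right half-plane. For $j\ge1$, deforming $[0,2\pi]$ into the two upward half-lines from its endpoints gives
\[
\frac1{2\pi}\int_0^{2\pi}F(\sin(k/2))e^{ijk}\dd k=-\frac1\pi\int_0^\infty e^{-jy}\operatorname{Im}F(i\sinh(y/2))\dd y .
\]
For $F(\zeta)=-\zeta/(1+\zeta)$ this reads
\begin{equation}\label{eq:kappa}
\kappa_j=\frac1\pi\int_0^\infty e^{-jy}\tanh(y/2)\sech(y/2)\dd y .
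\end{equation}
This proves (a). For the last assertion, substitute $y\to y/j$ and use that $\tanh(y/2)\sech(y/2)/y$ decreases from $\frac12$.

Since $\hat R_\lambda=\lambda(1+\hat P_2)/(1+\lambda-(1-\lambda)\hat P_2)$, the kernel $R_\lambda$ is a convex combination of convolution powers of the probability kernel $P_2$. Finally, $\hat Q_\lambda=F(\zeta)=\zeta^2/((\lambda+\zeta)(1+\zeta))\le1$, and
\[
\operatorname{Im}F(it)=\frac{(1+\lambda)t^3}{(\lambda^2+t^2)(1+t^2)}>0\qquad\text{for }t>0.\qedhere
\]
\end{proof}

The kernels $T_n$ change sign in general. For $n\ge3$ we split them with the help of
\[
A_n=\tfrac12\big(nP_n-(n-2)P_{n-2}\big),\qquad B_n=\tfrac12\big(nP_{n-2}-(n-2)P_n\big).
\]

\begin{lemma}\label{le:transfer}
For $n\ge1$, $P_n$ is an even probability kernel, non-increasing in $|x|$ and bounded by $2/(\pi n)$. The kernels $T_1$ and $T_3$ are positive. For $n\ge3$, $A_n$ and $B_n$ are probability kernels, $A_n/P_{n-2}$ is non-decreasing in $|x|$, $A_n\le2/(\pi(n-1))$, and
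\begin{equation}\label{eq:split}
T_n=A_n+P_{n-2}*\kappa=A_n+\frac1{n-1}B_n*\big(R_{1/(n-1)}-\delta_0\big).
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{eq:split} follow from $\hat B_n=e^{-(n-2)v}(1+(n-1)\zeta)/(1+\zeta)$.

Let $b_m(x)=2^{-m}\binom m{m/2+x}$, so that $\hat b_m=\cos^m(k/2)$. A simple random walk first reaches level $n$ at time $m$ with probability $\frac nmb_m(n/2)$, and the generating function of this time at $\sech v$ is $e^{-nv}$ \cite[Chapters III and XIV]{Fel}. Hence
\[
\frac{P_n(x)}n=\sum_{m\equiv n\ (\mathrm{mod}\ 2)}\frac{b_m(x)\,b_m(n/2)}m .
\]
For $x\ge0$ we have $b_m(x+1)=\beta_m(x)b_m(x)$, where $\beta_m(x)=(m-2x)_+/(m+2x+2)$ is less than one and non-decreasing in $m$. So $P_n$ is a probability kernel that decreases in $|x|$.

We now use a standard total positivity argument. The quotient $(n-2)P_n(x)/(nP_{n-2}(x))$ is the mean of $\beta_m(n/2-1)$ for the weights $b_m(x)b_m(n/2-1)/m$. It is less than one, which gives $B_n\ge0$. Replacing $x$ by $x+1$ multiplies the weights by a non-decreasing function of $m$, and by Chebyshev's sum inequality this does not lower the mean. Thus $P_n/P_{n-2}$ is non-decreasing in $|x|$.

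It is therefore enough to check the positivity of $A_n$ and $T_3$ at $x\in\{0,\frac12\}$. We have
\[
nP_n(x)=\frac2\pi\int_0^\infty e^{-y}\cos\big(x\,k(y/n)\big)\sech(y/n)\dd y\le\frac2\pi ,
\]
where $k(v)\ge0$ is the frequency corresponding to $v$. For $x=0$ and $x=\frac12$ the cosine equals $1$ and $\sech(y/n)$, respectively. The integral then increases with $n$, so $A_n>0$. By Appendix~\ref{sec:values}, $T_3(\frac12)=22/\pi-7>0$.

Finally, with $m=n-1$ we have $\hat A_n=e^{-mv}(\cosh v-m\sinh v)$. Since $1-e^{-mv}\le\tanh(mv)\le m\tanh v\le mv$,
\[
A_n\le\frac2\pi\int_0^\infty e^{-mv}|1-m\tanh v|\dd v\le\frac2\pi\int_0^\infty e^{-mv}\big(e^{-mv}+(mv-1)_+\big)\dd v<\frac2{\pi m}.\qedhere
\]
\end{proof}

The next lemma locates the maxima of the stress around a single zone. We use that, for $n\ge2$,
\begin{equation}\label{eq:fn}
\hat K_n=-f_n'(v)\sinh v,\qquad f_n(v)=e^{-nv}\sinh v .
\end{equation}
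The function $f_n$ increases until $\tanh v=1/n$ and then decreases to zero. For $n\ge4$ we have $\max f_n\le\max f_4=9/(25\sqrt{15})<0.093$.

\begin{lemma}\label{le:single}
There is $\rho\in(0,1)$ such that, for large $L$, we have $K^L(X)\le\rho K^L(e_1)$ for all $X\in\Lambda_L\setminus\{\pm e_1,\pm e_2\}$. Moreover, $K^L(e_1)\to\kappa_1$ and $K^L(0)\to\kappa_0$.
\end{lemma}

\begin{proof}
Restrict $K^L$ to $(-L/2,L/2]^2$. By the convergence of Riemann sums and Parseval's identity, it converges to $K$ pointwise and its $\ell^2$ norm converges. It therefore converges in $\ell^2$, and uniformly. Since $K$ vanishes at infinity, it suffices to show that $K(X)<\kappa_1$ for $X\ne\pm e_1,\pm e_2$.

In row $0$ this is Lemma~\ref{le:kappa}(a). In rows $1$ and $3$ it follows from \eqref{eq:T} and $T_1,T_3>0$. In row $2$ we have $K_2(j)=\kappa_j+3Q_1(j)<\kappa_j$ for $j\ne0$. For $n\ge4$, we integrate by parts on both sides of the maximum of $f_n$ to obtain
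\[
|K_n|\le\frac2\pi\int_0^\infty|f_n'|\tanh v\dd v\le\frac2\pi\Big(\frac{2\max f_n}n+\frac1{n^2-1}\Big)<0.073<\kappa_1 .\qedhere
\]
\end{proof}

\subsection{Periodic images}
Suppose that $p$ is supported in row $0$. We identify it with an $L$-periodic function on $\Z$ and write
\[
s=\kappa*p,\qquad s_n=K_n*p=T_{|n|}*s\quad(n\ne0),\qquad s_0=s .
\]
These are the stresses in a body that is periodic in $x_1$ and infinite in $x_2$.

\begin{lemma}\label{le:images}
For large $L$ it holds that
\begin{align}
\frac1{25j^2}\le K^L(j,0)&\le\frac C{j^2}&&\text{for }1\le|j|\le L/2,\label{eq:KL}\\
|r(x,n/2)-s_n(x)|&\le\frac CL\sum_{y=1}^L|r(y,0)|&&\text{for }|n|\le L.\label{eq:images}
\end{align}
\end{lemma}

\begin{proof}
By Poisson summation, the discrete Fourier coefficient of $r(\cdot,n/2)-s_n$ at $k=2\pi l/L\neq0$ is that of $s$ multiplied by $\sum_{m\ne0}\hat T_{|n+2mL|}(k)$. At $k=0$ it vanishes. From $\hat T_n=e^{-(n-1)v}(1-n\zeta)\cosh v$ we get
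\begin{equation}\label{eq:Tdecay}
|\hat T_n(k)|\le(1+n|k|/2)\,e^{-(n-2)|k|/2}\qquad(n\ge2).
\end{equation}
Summing over $l$ and $m$ gives \eqref{eq:images} with $s$ in place of $r(\cdot,0)$ on the right. For large $L$,
\[
4\sum_{l,m\ge1}l\,(1+2\pi lm)\,e^{-2\pi l(m-1/L)}<0.06 ,
\]
the term $l=m=1$ being approximately $0.0544$. Hence the constant for $n=0$ is less than $0.06$, and we may replace $s$ by $r(\cdot,0)$.

Now let $p$ be a unit mass, and use $|\hat\kappa(2\pi l/L)|\le\pi|l|/L$. The same sum gives
\[
\Big|K^L(j,0)-\sum_m\kappa_{j+mL}\Big|\le\frac{0.06\pi}{L^2}\le\frac{0.05}{j^2}.
\]
Since $\kappa_1>0.09$, Lemma~\ref{le:kappa}(a) yields \eqref{eq:KL}.
\end{proof}

\subsection{A maximum principle}
In the following statement, $S$ represents a band whose thresholds have been lowered by one, and $M$ measures the largest overstress on its line.

\begin{proposition}\label{pr:max}
Let $L$ be large, and let $p\ge0$ be supported in an arc $S$ of row $0$ with at least two sites. Let $E$ be the set of tips of $S$, and put $M=\max(s+\one_S)$. Assume that
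\begin{equation}\label{eq:BLO}
R_\lambda*s-s\le\big(1-R_\lambda(0)+10^{-4}\big)\one_S\qquad\text{for all }0<\lambda\le1.
\end{equation}
Then $s\le M-\frac1{25}$ outside $E$, and $s_n\le M-10^{-3}$ for all $n\ne0$.
\end{proposition}

\begin{proof}
We regard $S$ and $E$ as periodic subsets of $\Z$, let $\ell$ be the number of sites of the arc, and set $u=M-s\ge\one_S$. Then $M-s_n=T_n*u$ for $n\ge1$. We fix a site $x$ of row $n$, evaluate convolutions at $x$, and write $J[U]=(J*\one_U)(x)$ for a kernel $J$ and a set $U$.

Since $R_1=\delta_0+\kappa$, assumption \eqref{eq:BLO} gives $\kappa*s\le0.364\,\one_S$. By \eqref{eq:split} we obtain, for $n\ge3$,
\begin{align}
T_n*u&\ge A_n*u-0.364\,P_{n-2}[S],\label{eq:low1}\\
T_n*u&\ge A_n*u-\frac{1.0001}{n-1}.\label{eq:low2}
\end{align}
The set $E$ consists of at most two residue classes. Hence $J[E]\le2\max J+o(1)$ as $L\to\infty$, for each fixed probability kernel $J$. \smallskip

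\textit{Step 1: The line of the band.} We show that $u\ge\frac1{25}$ outside $E$. Let $\{1,\dots,m\}$ be a component of $\Z\setminus S$; there is nothing to prove unless $m\ge3$. We have $\nabla^2\kappa(j)\ge0$ for $|j|\ge2$, while $\nabla^2\kappa(2)>0.042$ and $\nabla^2\kappa(1)>-0.512$. Thus $u$ is concave on $\{1,\dots,m\}$, and by symmetry it suffices to estimate $u(2)$. From $\nabla^2s(2)\ge0.042\,p(0)$ we get
\begin{equation}\label{eq:u2}
2u(2)\ge u(1)+0.042\,p(0).
\end{equation}
From $\nabla^2s(1)\ge-0.512\,p(0)$ we then get $1\le u(0)\le2u(1)+0.512\,p(0)\le25u(2)$. \smallskip

\textit{Step 2: The first three rows.} For $n\in\{1,3\}$, $T_n$ is a probability kernel bounded by $0.37$. Step 1 gives $T_n*u\ge\frac1{25}(1-T_n[E])\ge\frac1{100}$.

For $n=2$ we have $T_2*u=u-3\kappa*s$, which is at least $\frac1{25}$ if $x\notin S\cup E$. Otherwise $x$ has a neighbor in $S$, so that
\[
\tilde u:=\frac1{|\kappa_0|}\sum_{j\ne0}\kappa_ju(x+j)\ge\frac{\kappa_1}{|\kappa_0|}.
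\]
Using $\kappa*s=|\kappa_0|(u-\tilde u)$ and $3|\kappa_0|-1=\kappa_1$, we find
\[
T_2*u=\tilde u-\frac{\kappa_1}{|\kappa_0|}\,\kappa*s\ge\frac{\kappa_1}{|\kappa_0|}(1-0.364)>0.15 .
\]

\textit{Step 3: Distant rows.} We have $A_n\le A_n+B_n=P_n+P_{n-2}$, and the last two kernels decrease in $|x|$. Hence $A_n[E]\le C/n+C/L$. By Step 1 and \eqref{eq:low2}, there is a universal $n_0$ such that $T_n*u\ge\frac1{100}$ for $n>n_0$ and large $L$. From now on, $4\le n\le n_0$. \smallskip

\textit{Step 4: Long bands.} Choose $h$ such that, for these $n$, the kernels $A_n$ and $P_{n-2}$ have mass at most $\frac1{100}$ outside $[-h,h]$. Suppose that $\ell>2h+1$. In the window $[x-h,x+h]$, the set $S$ then agrees with a union of at most two disjoint half-lines.

If one of them contains all sites $y\ge x$ or all sites $y\le x$, then $A_n[S]\ge\frac12-\frac1{100}$. Otherwise each lies strictly on one side of $x$. As $A_n/P_{n-2}$ is non-decreasing in the distance from the origin, $A_n$ gives such a half-line at least as much mass as $P_{n-2}$ does. In both cases $P_{n-2}[S]\le2A_n[S]+\frac1{50}$. Since $A_n[E]\le\frac12$ for large $L$, \eqref{eq:low1} yields
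\[
T_n*u\ge A_n*(u-0.728\,\one_S)-\tfrac1{100}\ge\tfrac1{25}(1-A_n[E])-\tfrac1{100}\ge\tfrac1{100}.
\]

\textit{Step 5: Short bands.} Let $2\le\ell\le2h+1$, and let the arc be $\{1-\ell,\dots,0\}$. For all $j\ge0$,
\[
\kappa_{j+2}<0.82\,\kappa_{j+1}+0.125\,\kappa_j+0.055\,\kappa_{j-1}.
\]
For $j\ge2$ this follows from monotonicity. For $j=0$ and $j=1$ the right-hand side exceeds $0.033$ and $0.017$, respectively, and we use \eqref{eq:values}. If $L$ is large, the inequalities with $j<\ell$ also hold for the $L$-periodization of $\kappa$. Multiplying them by $p(-j)$ and summing gives
\[
u(2)\ge0.82\,u(1)+0.125\,u(0)+0.055\,u(-1)\ge0.18 .
\]
The same holds at the other end of the arc. By concavity, $u\ge0.18(1-\one_E)+0.82\,\one_S$. For $n\ge8$, \eqref{eq:low2} now gives
\[
T_n*u\ge0.18-\frac{0.72/\pi+1.0001}7-o(1)>0.003 .
\]
For $4\le n\le7$ we use \eqref{eq:low1} and \eqref{eq:table} instead:
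\[
T_n*u\ge0.18-\frac{0.72}{3\pi}-\sum_y\big(0.364P_{n-2}(y)-0.82A_n(y)\big)_+-o(1)>0.003 .\qedhere
\]
\end{proof}

\section{Formation of a permanent shear band}\label{sec:band}

Fix $\tau\ge0$ and $\Delta,\omega>0$. We allow for a \emph{flaw}, which is an arc of $a\ge0$ sites, and assume that
\begin{equation}\label{eq:data}
0<d_X(j)\le\omega,\qquad
\theta_X(j)\in\begin{cases}
[\tau+\Delta,\tau+\Delta+\omega]&\text{if $j=0$ and $X$ is not in the flaw},\\
[\tau,\tau+\omega]&\text{otherwise.}
\end{cases}
\end{equation}
A site is \emph{weak} if it belongs to the flaw or has been activated. The set of weak sites after $i$ events is denoted by $S^i$.

\begin{theorem}\label{th:main}
There are universal constants $c_0,C,L_0>0$ with the following property. Let $L\ge L_0$ and $0\le a\le L/4$, assume \eqref{eq:data} with $\omega\le c_0\Delta$, and set $\eps=\omega+\Delta L^{-1/2}$. Then, for every evolution, $i(\gamma)$ is finite for all $\gamma$, and the following hold.
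\begin{itemize}
\item[(i)] There is a line $\Pi$ such that $S^i$ is an arc of $\Pi$ for every $i$.
\item[(ii)] There is a strain $\gamma_c$ such that
\[
|\Sigma(\gamma)-\gamma|\le C\eps\quad\text{for }\gamma<\gamma_c,\qquad|\Sigma(\gamma)-\tau|\le C\eps\quad\text{for }\gamma\ge\gamma_c,
\]
and
\[
\Big|\gamma_c-\tau-\frac\Delta{g_a}\Big|\le C\eps .
\]
Here $g_a$ depends only on $a$ and $L$, with $g_0=1$ and $C^{-1}\sqrt{1+a}\le g_a\le C\sqrt{1+a}$.
\item[(iii)] For $\gamma\ge\gamma_c$, the state $p$ at strain $\gamma$ satisfies
\[
\frac1L\sum_{X\in\Pi}\Big|\frac{p(X)}{2L}-(\gamma-\tau)\Big|\le C\eps .
\]
If also $\gamma\ge\tau+C\sqrt{\Delta\eps}$, then every site of $\Pi$ has been activated.
\end{itemize}
\end{theorem}

In particular, fix any bounded disorder and let $a=0$. If $\Delta$ is large enough, then for all large $L$ a single cascade creates a band across the body and lowers the stress by at least $\Delta-C\eps>\Delta/2$.

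Before the proof we introduce the stress concentration factors $g_\ell$. For $\phi$ on $\Z/L\Z$, let $\Lc\phi=K^L(\cdot,0)*\phi$, and let $\langle\phi\rangle$ be the mean of $\phi$. Since the kernel sums to zero,
\[
\Lc\phi(x)=\sum_{y\ne x}K^L(x-y,0)\,(\phi(y)-\phi(x)),
\]
with positive coefficients by \eqref{eq:KL}. Thus $\Lc$ satisfies the comparison principle on proper arcs. At a maximum point $x$ of $\phi\ge0$, \eqref{eq:KL} also gives
\begin{equation}\label{eq:top}
-\Lc\phi(x)\ge\frac cL\big(\phi(x)-\langle\phi\rangle\big),\qquad-\Lc\phi(x)\ge\frac c\ell\,\phi(x),
\end{equation}
the second provided that $\phi$ is supported in an arc of $\ell\le L/2$ sites.

For $0\le\ell<L$, let $\phi_\ell$ vanish outside $\{1,\dots,\ell\}$ and solve $\Lc\phi_\ell=-1$ there. We define $g_\ell=1+\Lc\phi_\ell(0)$ and $g_L=\infty$.

\begin{lemma}\label{le:griffith}
The sequence $g_\ell$ is non-decreasing, $g_0=1$, and $g_\ell\ge c\sqrt{1+\ell}$. For $\ell\le L/4$ we also have $g_\ell\le C\sqrt{1+\ell}$. If $p\ge0$ is supported in an arc $S$ of $\ell$ sites, then
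\begin{equation}\label{eq:M}
\max(\Lc p+\one_S)\ge1-1/g_\ell .
\end{equation}
\end{lemma}

\begin{proof}
By comparison, $\phi_\ell$ and hence $g_\ell$ are non-decreasing in $\ell$. To estimate them we use a discrete form of Griffith's energy balance. Let $W_\ell=\sum\phi_\ell$. For $\ell\le L-2$, put $\psi=\phi_{\ell+1}(\cdot+1)$ and $w=\psi-\phi_\ell$. Then $w$ is supported in $\{0,\dots,\ell\}$, where $\Lc w=-g_\ell\delta_0$. Hence
\[
W_{\ell+1}-W_\ell=-\sum w\,\Lc\psi=-\sum\psi\,\Lc w=g_\ell\,w(0).
\]
Since $0\le w\le w(0)$ and $w(-1)=0$, we have $w(0)/25\le g_\ell\le w(0)$. Therefore
\[
g_\ell^2\le W_{\ell+1}-W_\ell\le25g_\ell^2 .
\]

Now $W_\ell$ is the maximum of $(\sum\phi)^2/(-\sum\phi\,\Lc\phi)$ over $\phi\neq0$ supported in $\{1,\dots,\ell\}$. Take for $\phi$ the distance to the complement. By \eqref{eq:KL} the denominator is at most $C\ell\sum_{j\ge1}j^{-2}\min\{j,\ell\}^2\le C\ell^2$, so that $c\ell^2\le W_\ell\le25\ell g_\ell^2$. For $\ell\le L/4$, \eqref{eq:top} gives $\ell g_\ell^2\le W_{2\ell}\le C\ell^2$.

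Let $M$ be the left-hand side of \eqref{eq:M}. If $\ell=L$, then $M\ge1$, because $\Lc p$ has mean zero. Otherwise we may assume that $M<1$ and $S=\{1,\dots,\ell\}$. Comparison gives $p\ge(1-M)\phi_\ell$, whence $M\ge\Lc p(0)\ge(1-M)(g_\ell-1)$. This is \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By rescaling we may take $\Delta=1$. Choosing $c_0$ small and $L_0$ large makes $\eps$ as small as we need. Write $\ell_i=\#S^i$. By \eqref{eq:data}, the site activated at step $i$ satisfies
\begin{equation}\label{eq:greedy}
r^i(X_i)+\one_{S^i}(X_i)\ge\max(r^i+\one_{S^i})-\omega .
\end{equation}
We prove (i) by induction in Steps 1 to 3. \smallskip

\textit{Step 1: Selection of the line.} Suppose that $S^i$ is a single site, say the origin, and let $t=p^i(0)$. By Lemma~\ref{le:single},
\[
M:=\max(r^i+\one_{S^i})\ge\max\{tK^L(e_1),\,1+tK^L(0)\}\ge\frac{K^L(e_1)}{K^L(e_1)-K^L(0)}\ge\frac16,
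\]
while $r^i\le\rho M$ outside $\{\pm e_1,\pm e_2\}$. If $\omega<(1-\rho)/6$, then \eqref{eq:greedy} gives $X_i\in\{0,\pm e_1,\pm e_2\}$. So the first two weak sites form an arc. \smallskip

\textit{Step 2: Estimates along the evolution.} Assume that $S^0,\dots,S^i$ are arcs of one line, which by symmetry is row $0$. For $j<i$, \eqref{eq:greedy} and \eqref{eq:M} give $r^j(X_j)\ge-1/g_{\ell_j}-\omega$. Since $K^L(0)\ge-1$,
\begin{equation}\label{eq:after}
r^{j+1}(X_j)\ge-1/g_{\ell_j}-2\omega .
\end{equation}
Events at other sites of the row can only raise the stress at $X_j$, and sites of the row that have never been activated have non-negative internal stress. Enumerate the weak sites in the order in which they became weak. At the $m$-th one, the internal stress is then at least $-1/g_{m-1}-2\omega$ at all times up to $i$. As $r^j$ sums to zero on the row, Lemma~\ref{le:griffith} gives $\sum_y|r^j(y,0)|\le C\eps L$. By Lemma~\ref{le:images},
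\begin{equation}\label{eq:close}
|r^j(x,n/2)-s^j_n(x)|\le C\eps\qquad\text{for }j\le i\text{ and }|n|\le L .
\end{equation}

We claim that $p^i$ satisfies \eqref{eq:BLO} with $S=S^i$. Fix $x$ and consider
\[
(R_\lambda*s^j-s^j)(x)=(Q_\lambda*p^j)(x).
\]
By Lemma~\ref{le:kappa}(b), this quantity can increase only when $x$ itself is activated, and then by at most $\omega$. It is thus non-positive if $x$ has never been activated. Otherwise, let $j<i$ be the last activation of $x$. By \eqref{eq:greedy} and \eqref{eq:close}, we have $s^j(y)-s^j(x)\le1+C\eps$ for all $y$. Since $R_\lambda$ is a probability kernel,
\[
(Q_\lambda*p^i)(x)\le(1-R_\lambda(0))(1+C\eps)+\omega .
\]
This proves the claim for small $\eps$. \smallskip

\textit{Step 3: The induction step.} Under the assumption of Step 2, let $\ell_i\ge2$. By Proposition~\ref{pr:max} and \eqref{eq:close}, every site that is neither weak nor a tip of $S^i$ satisfies
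\[
r^i\le\max(r^i+\one_{S^i})-10^{-3}+C\eps .
\]
By \eqref{eq:greedy} such a site is not activated. Hence $S^{i+1}$ is an arc of the same row, and (i) follows. \smallskip

\textit{Step 4: Flatness of the slip.} We call event $j$ a \emph{record} if it increases $\max p$. At a record we combine \eqref{eq:top} with \eqref{eq:after}. If $\ell_{j+1}\le L/2$, this gives
\[
\max p^{j+1}\le C\ell_{j+1}(1/g_{\ell_j}+2\omega)\le C\eps L .
\]
If $\ell_{j+1}>L/2$, it gives $\max p^{j+1}-\langle p^{j+1}\rangle\le CL(1/g_{\ell_j}+2\omega)\le C\eps L$. Between records the maximum is constant and the mean increases. Since $\bar p=\langle p\rangle/(2L)$, we conclude that
\begin{equation}\label{eq:flat}
\max p^i-\langle p^i\rangle\le C\eps L\quad\text{for all }i,\qquad\bar p^{\,i}\le C\eps\quad\text{if }\ell_i\le L/2 .
\end{equation}
At a record we also have $r^{j+1}(X_j)\le0$, and therefore
\begin{equation}\label{eq:record}
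\Sigma^c_j=\theta^j(X_j)-r^j(X_j)\ge\tau-\omega .
\end{equation}
Some site is activated infinitely often, so $\bar p^{\,i}\to\infty$ and there are infinitely many records. By \eqref{eq:record}, $i(\gamma)$ is finite. By \eqref{eq:flat}, $\ell_i>L/2$ for large $i$. \smallskip

\textit{Step 5: The mean stress.} Set
\[
\gamma_c=\max\{\bar p^{\,j}+\Sigma_j^c\,:\,\ell_j\le L/2\},
\]
so that $\ell_{i(\gamma)}>L/2$ exactly when $\gamma\ge\gamma_c$. For $\gamma<\gamma_c$, \eqref{eq:flat} gives $|\Sigma(\gamma)-\gamma|\le C\eps$. From \eqref{eq:data} and \eqref{eq:M} we obtain
\begin{equation}\label{eq:upper}
\Sigma_j^c\le\tau+\omega+1/g_{\ell_j}.
\end{equation}
Thus $\Sigma(\gamma)\le\tau+C\eps$ for $\gamma\ge\gamma_c$. For the lower bound, let $j$ be the last record before $i=i(\gamma)$. Then $\gamma\ge\bar p^{\,j}+\tau-\omega$ by \eqref{eq:record}. By \eqref{eq:flat}, $\langle p^i\rangle\le\max p^{j+1}\le\langle p^j\rangle+C\eps L$. Hence $\Sigma(\gamma)=\gamma-\bar p^{\,i}\ge\tau-C\eps$. \smallskip

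\textit{Step 6: The strength.} By \eqref{eq:flat} and \eqref{eq:upper}, $\gamma_c\le\tau+1/g_a+C\eps$. If $a=0$, then $\gamma_c\ge\Sigma_0^c\ge\tau+1$.

Let $a\ge1$, and let $i$ be the first event outside the flaw. Then $i\ge1$, because $\omega<1$. Put $m=\max_{j<i}(-r^j(X_j))\ge0$, so that $\gamma_c\ge\tau+m$. As in Step 2, $r^i\ge-m-\omega$ on the flaw. By comparison, $p^i\le(m+\omega)\phi_a$ up to a translation. The site $X_i$ is a tip of the flaw in $\Pi$, so \eqref{eq:greedy} yields
\[
(m+\omega)(g_a-1)\ge r^i(X_i)\ge1-m-2\omega .
\]
Hence $m\ge1/g_a-2\omega$, which completes the proof of (ii). \smallskip

\textit{Step 7: The band crosses the body.} The estimate in (iii) follows from \eqref{eq:flat} and $\bar p=\gamma-\Sigma(\gamma)$. Let $t=\gamma-\tau\ge C_1\sqrt\eps$, and suppose that $p(x)=0$ at a site of the row. By that estimate, the number $J\ge1$ of sites of the row with $p<tL$ is at most $C\eps L/t\le L/4$. At least $J$ of the sites $x+1,\dots,x+2J$ therefore have $p\ge tL$, and \eqref{eq:KL} gives
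\[
r(x,0)\ge ctL/J\ge ct^2/\eps\ge cC_1^2 .
\]
On the other hand, stability gives $r(x,0)\le\tau+1+\omega-\Sigma(\gamma)\le2$. This is a contradiction if $C_1$ is large.
\end{proof}

\begin{remark}
The theorem determines the stress after failure only up to $C\eps$. Inside the band the evolution is that of an elastic line with long-range interactions in a disordered medium. For independent random data we expect the stress to converge to the depinning threshold of this line, but we do not prove this.
\end{remark}

\section{Ductile and brittle yielding for weak disorder}\label{sec:weak}

We now let all increments equal $\gamma_0$, and consider two bodies.

\emph{The planar model} is that of Section~\ref{sec:setup}. Its \emph{slip planes} are the rows and columns.

\emph{The spatial model} is the continuous body $(\R/L\Z)^3$ in isotropic linear elasticity, with shear modulus one and Poisson ratio $\nu\in(-1,\frac12)$. Its zones are the boxes
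\[
Z_{x,n}=(x+[0,1)^2)\times[nH,(n+1)H),\qquad x\in\Z^2,\ n\in\Z,
\]
where $1/H$ is an integer. An event adds $\gamma_0\one_{Z_{x,n}}e_1\odot e_3$ to the plastic strain. Definition~\ref{def:evol} applies, with $r$ the average over a zone of the internal stress $\sigma_{13}-\Sigma$. The slip planes are the layers $n=\mathrm{const}$.

In both models, uniform slip on a slip plane creates no internal stress. We take the thresholds
\[
\theta_X(j)=\tau+\Delta\one_{\{j=0\}}+\eta\,\xi_{X,j},\qquad\eta>0,\quad\tau>0,\quad\tau+\Delta>0,
\]
where the $\xi_{X,j}$ are uniform on $[0,1]$ and $\Delta$ has either sign. The disorder is \emph{frozen} if $\xi_{X,j}=\xi_X$ with independent $\xi_X$, and \emph{renewed} if all $\xi_{X,j}$ are independent. Let $d\in\{2,3\}$ be the dimension and $N$ the number of zones. The macroscopic plastic strain $\pi_L(\gamma)$ is the measure on the unit torus that has mass $p(X)/N$ at the position of zone $X$ divided by $L$.

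\begin{theorem}\label{th:weak}
Consider the planar model, or the spatial model with a fixed $H\le H_0(\nu)$. There is $c_*>0$ such that, if $|\Delta|+\eta\le c_*\gamma_0$, the following hold in probability as $L\to\infty$.
\begin{itemize}
\item[(i)] If $\Delta\le0$, then $\sup_{\gamma\le\gamma'\le\Gamma}(\Sigma(\gamma)-\Sigma(\gamma'))\to0$ for every $\Gamma>0$. If $\Delta\ge0$, then
\[
\Sigma(\gamma)\to\begin{cases}\gamma&\text{for }\gamma<\tau+\Delta,\\ \tau&\text{for }\gamma>\tau+\Delta,\end{cases}
\]
and the stress drop in the first cascade converges to $\Delta$.
\item[(ii)] Let the disorder be frozen, $\Delta\ge0$ and $\gamma>\tau+\Delta$. Then all events up to strain $\gamma$ lie in a single slip plane $\Pi_L$, and
\[
\pi_L(\gamma)-(\gamma-\tau)\,\mathcal H^{d-1}|_{\Pi_L/L}\rightharpoonup0 .
\]
In the spatial model with $\Delta>0$, this also holds for renewed disorder, with probability tending to one.
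\item[(iii)] In the spatial model with renewed disorder and $\Delta=0$, $\pi_L(\gamma)$ converges weakly to $(\gamma-\tau)_+$ times Lebesgue measure.
\end{itemize}
\end{theorem}

The proof reduces to the following static fact.

\begin{lemma}\label{le:sweep}
There is $c_1>0$ such that the following holds for large $L$. In the planar model, let $S$ be an arc of $\ell$ sites, $2\le\ell<L$, and let $E$ be the set of its tips. In the spatial model, let $S$ be a non-empty proper subset of a layer, and let $E$ be the set of zones of that layer outside $S$ that share a face with $S$. Then the internal stress of $p=\one_S$ satisfies
\[
\max r\ge c_1\qquad\text{and}\qquad r\le\max r-c_1\quad\text{outside }E.
\]
\end{lemma}

\begin{proof}
\textit{Case 1: The planar model.} We may take $S$ in row $0$. By \eqref{eq:KL}, $\sum_y|r(y,0)|\le C\log L$, so by \eqref{eq:images} it suffices to consider the stresses $s_n$. We have $s\le0$ on $S$, and $s$ is convex on each component of the complement. Its maximum $M$ is therefore attained at a tip, and $M\ge\kappa_1+\kappa_2>0.122$. Inequality \eqref{eq:u2} applies to $u=M-s\ge0$ and gives $u\ge0.02$ outside $E$. Rows $1$ and $3$ are then treated as in Step 2 of the proof of Proposition~\ref{pr:max}.

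In row $2$, for $x\notin S$, we have $s_2=s+3Q_1*p\le s+3Q_1(1)\one_E\le M-c$. For $x\in S$, let $q=-s(x)=\sum_{y\notin S}\kappa_{x-y}$. Since $1+3\kappa_0=-\kappa_1$,
\[
s_2(x)\le q(\kappa_1+3M)+3\sum_{y\in S\setminus\{x\}}\kappa_{x-y}\,s(y).
\]
If $\ell\ge3$, then $q\le|\kappa_0|-\kappa_1-\kappa_2<\frac14$, and so $s_2(x)\le M-\kappa_2/4$. If $\ell=2$, the neighbor of $x$ in $S$ also has stress $-q$, and so $s_2(x)\le3qM\le0.82M$.

For $n\ge4$, the Fourier transform of an interval is bounded by $1/\zeta$. Hence
\[
|s_n|\le\frac1L\sum_{k}\frac{|\hat K_n(k)|}{\zeta},
\]
where $k$ runs over the non-zero points of $\frac{2\pi}L\Z\cap(-\pi,\pi]$. By \eqref{eq:Tdecay}, this sum is at most $C/n$, uniformly in $L$. For fixed $n$ it converges, by \eqref{eq:fn}, to $\frac2\pi\int_0^\infty|f_n'|\dd v=\frac4\pi\max f_n<0.119$. Thus $s_n\le0.12$ for all $n\ge4$ if $L$ is large. \medskip

\textit{Case 2: The spatial model.} Let $S$ lie in layer $0$. In this case $c$ and $C$ depend only on $\nu$. The internal stress is obtained from the plastic shear by the multiplier
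\[
-\frac{k_2^2}{|k|^2}-\frac2{1-\nu}\,\frac{k_1^2k_3^2}{|k|^4}.
\]
It is smooth away from the origin and homogeneous of degree zero. For $L=1$ its periodic and whole-space kernels differ by a smooth function on $[-\frac23,\frac23]^3$. By scaling, the difference is $O(L^{-3})$ for general $L$. The periodic images thus contribute at most $CH/L$ to $r$.

With $q=|(k_1,k_2)|$, the inverse transform of the multiplier in $k_3$ is
\[
-\frac{e^{-q|z|}}{2q}\Big(k_2^2+\frac{1-q|z|}{1-\nu}\,k_1^2\Big).
\]
Let $\chi(t)=(1-|t|)_+$, whose transform is $(2-2\cos k)/k^2$. The whole-space interaction of $Z_{0,0}$ with $Z_{x,n}$ is then $H\int\chi(t-n)F(x,Ht)\dd t$, where $F=\nabla_1^2F_1+\nabla_2^2F_2$ and
\[
F_1(x,z)=\frac1{4\pi(1-\nu)}\int\frac{\chi(t)\,|x+te_2|^2}{(|x+te_2|^2+z^2)^{3/2}}\dd t,\qquad
F_2(x,z)=\frac1{4\pi}\int\frac{\chi(t)\dd t}{(|x+te_1|^2+z^2)^{1/2}} .
\]
Here $\nabla_i^2$ is the second difference in $x_i$. Put $\alpha_1=1/(2\pi(1-\nu))$ and $\alpha_2=1/(2\pi)$. For each $x\in\Z^2$, the function $F_i(x,z)-\alpha_i\delta_0(x)\log_+(1/|z|)$ extends continuously to $z=0$. Moreover, $|F(x,z)|\le C(|x|+|z|)^{-3}$ for $|x|+|z|\ge5$. Therefore
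\[
F(\cdot,z)-\log_+(1/|z|)\,(\alpha_1\nabla_1^2+\alpha_2\nabla_2^2)\delta_0
\]
is bounded in $\ell^1(\Z^2)$, and converges in $\ell^1(\Z^2)$ as $z\to0$. Summing over $S$, we obtain
\[
\frac{r(x,n)}H=\mu_nD(x)+E_n(x),\qquad D=(\alpha_1\nabla_1^2+\alpha_2\nabla_2^2)\one_S,\qquad\mu_n=\int\chi(t-n)\log_+\frac1{|Ht|}\dd t .
\]
The errors satisfy $|E_n|\le C$. For fixed $n$, $|E_n-E_0|$ is arbitrarily small, uniformly in $x$ and $S$, once $H$ is small and $L$ is large.

The numbers $\mu_n\ge0$ are even in $n$ and non-increasing in $|n|$, and $\mu_0\to\infty$ as $H\to0$. For $1\le n\le1/H-1$, the difference $\mu_0-\mu_n$ is positive and independent of $H$, and it tends to infinity with $n$.

We have $D\ge c$ on the non-empty set $E$, and $D\le0$ elsewhere. If $x\notin E$, then $r(x,n)\le CH$ for all $n$, whereas $r\ge(c\mu_0-C)H$ on $E$. If $x\in E$ and $n\ne0$, then
\[
r(x,0)-r(x,n)\ge H\big(c(\mu_0-\mu_n)-|E_n(x)-E_0(x)|\big).
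\]
We first choose $n_1$ so that this is at least $H$ for $|n|\ge n_1$. We then choose $H_0$ so that it is at least $cH(\mu_0-\mu_1)/2$ for $0<|n|<n_1$, and so that $c\mu_0\ge2C+1$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
By Lemma~\ref{le:single}, after decreasing $c_1$, the conclusion of Lemma~\ref{le:sweep} also holds for a single site $X$ of the planar model, with $E=\{X\pm e_1,X\pm e_2\}$. Let $c_*=c_1/2$, so that all thresholds lie in an interval of length $c_1\gamma_0/2$. \smallskip

\textit{Step 1: Sweeps.} Consider a state with $r=0$. The next event occurs at the zone with the least threshold. By Lemma~\ref{le:sweep} and induction, the following events activate each remaining zone of a slip plane through it exactly once, after which $r=0$ again. We call this a \emph{sweep}. It lowers the mean stress by $\delta_L=\gamma_0/(2L)$ in the planar model, and by $\delta_L=\gamma_0H/L$ in the spatial one.

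During a sweep the critical stress lies at least $c_1\gamma_0/2$ below all thresholds. For large $L$, a cascade therefore cannot stop inside a sweep. If $m_i$ is the least threshold after $i$ sweeps, then
\begin{equation}\label{eq:sweeps}
\Sigma(\gamma)=\gamma-i\delta_L,\qquad\text{where $i$ is least with }\gamma-i\delta_L<m_i .
\end{equation}
In particular $m_{i-1}-\delta_L\le\Sigma(\gamma)<m_i$ if $i\ge1$, and $O(L)$ sweeps occur up to strain $\Gamma$. \smallskip

\textit{Step 2: Proof of (i).} We have $m_0\to\tau+\Delta$. After each of the first $O(L)$ sweeps, the least threshold among the activated zones is $\tau+o(1)$, uniformly and in probability. For frozen disorder this is clear, since the minimizer of $\xi_X$ is activated first. For renewed disorder each sweep draws at least $L$ new thresholds. The probability that some sweep draws none below $\tau+t$, for $0<t<\eta$, is at most $O(L)(1-t/\eta)^L$.

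If $\Delta\ge0$, it follows that $m_i=\tau+o(1)$ for $i\ge1$, and \eqref{eq:sweeps} gives the claim. If $\Delta\le0$, then $m_i=\min\{m_i',\tau\}+o(1)$, where $m_i'$ is the least threshold among the zones not yet activated. Since $m_i'$ is non-decreasing, \eqref{eq:sweeps} shows that the stress never falls by more than $o(1)$. \smallskip

\textit{Step 3: Proof of (ii).} For frozen disorder and $\Delta\ge0$, the first sweep lowers all thresholds of its plane by $\Delta$, and further sweeps of that plane do not change them. Every sweep therefore starts at the same zone. In the planar model its second event is at the neighbor with the least threshold, which is again the same each time. So all sweeps use one plane.

For renewed disorder and $\Delta>0$, Step 2 gives $m_i<\tau+\Delta$ for $1\le i\le O(L)$, with probability tending to one. Each sweep after the first then starts at an activated zone, which in the spatial model determines the layer. In all cases $p$ is constant on the plane and $\bar p=\gamma-\Sigma(\gamma)\to\gamma-\tau$. \smallskip

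\textit{Step 4: Proof of (iii).} The least thresholds of layer $n$ after $j$ sweeps of that layer are independent and identically distributed, with a continuous law. Applying their distribution function turns them into uniform variables $U_{n,j}$. Each sweep takes place in the layer whose current variable is smallest.

Fix $t\in(0,1)$. At the first moment when all current variables exceed $t$, layer $n$ has been swept $\min\{j:U_{n,j}>t\}$ times. These numbers are independent and geometric with mean $t/(1-t)$. By the law of large numbers, the macroscopic plastic strain at that moment converges to the constant $\gamma_0t/(1-t)$. Since $p$ increases along the evolution and $\bar p\to(\gamma-\tau)_+$, we conclude by comparison with two nearby values of $t$.
\end{proof}

\begin{remark}[Selection in perfect plasticity]
Consider simple shear of a homogeneous perfectly plastic body with yield stress $\tau$, allowing measures as plastic strains as in \cite{DDM}. Every plastic shear that depends only on the coordinate normal to the slip planes, increases with $\gamma$, and has mean $(\gamma-\tau)_+$ is a solution. For $\Delta=0$, Theorem~\ref{th:weak} identifies the solution selected by discrete increments. With frozen disorder, however weak, it is a displacement jump across one plane. In the spatial model with renewed disorder it is the homogeneous one.
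\end{remark}

\appendix
\section{Auxiliary values}\label{sec:values}

Integrating \eqref{eq:kappa} by parts and expanding $\sech(y/2)$ gives
\[
\kappa_j=\frac2\pi\Big(1-4j\sum_{i\ge0}\frac{(-1)^i}{2i+2j+1}\Big)\qquad(j\ge1).
\]
Together with $\kappa_0=-1+\frac1\pi\int_0^\pi(1+\zeta)^{-1}\dd k$, this yields
\begin{equation}\label{eq:values}
\begin{aligned}
\kappa_0&=\tfrac2\pi-1\approx-0.363380,&\qquad\kappa_1&=2-\tfrac6\pi\approx0.090141,\\
\kappa_2&=\tfrac{38}{3\pi}-4\approx0.031925,&\kappa_3&=6-\tfrac{94}{5\pi}\approx0.015774 .
\end{aligned}
\end{equation}
We have $P_0=\delta_0$ and $P_2=\delta_0+2\kappa$. The identity $\hat P_{n+1}+\hat P_{n-1}=2e^{-nv}\cosh v$ gives
\[
4P_n(x)=\sum_{\pm,\pm}P_{n\pm1}(x\pm\tfrac12)\quad(n\ge1),\qquad P_{n+1}(0)+P_{n-1}(0)=\frac4{\pi n}\quad(n\text{ odd}),
\]
where the first sum runs over all four choices of signs. These relations and evenness determine all values in $\mathbb Q+\mathbb Q/\pi$. For example, $P_1(\frac12)=1-2/\pi$ and $P_3(\frac12)=10/\pi-3$.

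The table lists rounded values of $P_n$ and of $D_n=0.364P_{n-2}-0.82A_n$. The three columns of each block correspond to $x=0,1,2$ for even $n$, and to $x=\frac12,\frac32,\frac52$ for odd $n$.
\[
\begin{array}{c|ccc|rrr}
n&\multicolumn{3}{c|}{P_n}&\multicolumn{3}{c}{D_n}\\\hline
1&0.36338&0.06103&0.02385&&&\\
2&0.27324&0.18028&0.06385&&&\\
3&0.18310&0.11361&0.05691&&&\\
4&0.15117&0.12770&0.08262&0.0756&0.0040&-0.0599\\
5&0.11925&0.09484&0.06512&0.0474&-0.0133&-0.0428\\
6&0.10347&0.09464&0.07440&0.0484&0.0231&-0.0175\\
7&0.08770&0.07679&0.06087&0.0362&0.0086&-0.0175
\end{array}
\]
Since $A_n/P_{n-2}$ is non-decreasing in $|x|$, the function $D_n$ is negative at all larger $|x|$. Consequently,
\begin{equation}\label{eq:table}
\sum_x\big(0.364P_{n-2}(x)-0.82A_n(x)\big)_+<0.1\qquad\text{for }4\le n\le7 .
\end{equation}

\end{document}
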